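# Rigorous bounds on the $P$-wave state $T_{bb}^-$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive inequalities that decide whether the isoscalar $J^P=1^-$ state $T^-_{bb}$, in which the diquark $[bb]$ is orbitally excited ($\rho$-mode), can be bound. In the four-body diquark basis we bound its excitation energy from both sides. For the model of Lin, An and Deng this energy lies between 131 and 160 MeV. The upper bound recovers their bound state from ground-state data alone. The lower bound holds for every local central interaction inside the light antidiquark. It shows that the $P$-wave level is bound only if the ground state is bound by more than about 176 MeV, far above recent lattice values. We then turn to the coupled-channel Born–Oppenheimer Hamiltonian with physical spin splittings. For an explicit class of potentials of arbitrary depth and range, we prove that the binding energy of the $1^-$ state is at most 1.011 times that of $T_{cc}^+$. The factor cannot be lowered below 1. The observed $T^+_{cc}$ therefore allows at most 1.2 MeV of binding, instead of the predicted 18 MeV. In a subclass containing the fitted lattice potentials, it excludes the bound state altogether.

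## I. Introduction

Doubly heavy tetraquarks have been regarded as the best candidates for stable multiquark hadrons for four decades [1]. The state $T_{cc}^+$ was observed with a pole only 0.36 MeV below the $D^{*+}D^0$ threshold [2]. Its partner $T_{bb}^-$ with $I(J^P)=0(1^+)$ is bound in lattice QCD, where a recent calculation gives a binding energy of $76\pm23$ MeV [3].

The existence of a stable $P$-wave excitation is disputed. Lin, An and Deng found the $\rho$-mode with $0(1^-)$ at 18 MeV below the $\bar B\bar B$ threshold [4]. They traced the binding to the chromomagnetic and meson-exchange forces in the light antidiquark. Vijande, Valcarce and Barnea had obtained 11 MeV in a related chiral quark model [5], while a chiral-diquark model gives no such bound state [6].

Lattice potentials in the Born–Oppenheimer approximation first suggested a resonance near threshold [7]. Using the coupled-channel equations of Ref. [8], which include the heavy-quark spin, Hoffmann and Wagner located it 94 MeV above $\bar B\bar B$ [9]. Brambilla *et al.* fitted a Born–Oppenheimer potential to $T_{cc}^+$ and used it to predict the $T_{bb}^-$ ground state [10]. All these results are numerical and refer to particular interactions. They leave open whether another antidiquark force, or a deeper or wider potential, could bind the $P$ wave while respecting what is known about the $S$-wave states.

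Here we answer this question for whole classes of interactions. Theorem 1 ties the $P$-wave level to the $T_{bb}^-$ ground state in the four-body setting of Ref. [4], with no adiabatic approximation. Theorems 2 and 3 tie it to $T_{cc}^+$ in the setting of Refs. [8, 9], which contains the two-meson continuum. Every new number below follows from the displayed formulas by hand.

Section II defines the two Hamiltonians, and Sec. III proves two lemmas on wave functions. Section IV contains the theorems and the comparison with other models. Section V summarizes the results.

## II. Quark model and coupled-channel model

We denote the distance between the heavy quarks by $\rho$ and write

$$K_L=-\frac{d^2}{d\rho^2}+\frac{L(L+1)}{\rho^2}$$

for the operator acting on reduced radial functions. Operator inequalities are meant as inequalities between quadratic forms. Units are converted with $\hbar c=197.327$ MeV fm.

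### A. Four-body Hamiltonian

Let $\boldsymbol\rho$, $\mathbf r$ and $\boldsymbol\lambda$ be the Jacobi vectors inside the diquark, inside the antidiquark and between them. In Ref. [4] the ground state and the $\rho$-mode consist, to more than 99%, of

$$[bb]^{1}_{\bar{\mathbf 3}}[\bar u\bar d]^0_{\mathbf 3}\quad(l_\rho=0),\qquad [bb]^{0}_{\bar{\mathbf 3}}[\bar u\bar d]^0_{\mathbf 3}\quad(l_\rho=1),$$

with $l_r=l_\lambda=0$. Superscripts denote spin and subscripts color. We call these configurations, with arbitrary dependence on the lengths $\rho$ and $\xi=(r,\lambda)$, the *diquark basis*.

The heavy–light spin interaction vanishes in this basis because the antidiquark has spin zero. For $L=l_\rho=0,1$ the Hamiltonian becomes

$$h_L=D_L+h_\xi+U(\rho,\xi),\qquad D_L=\frac{K_L}{m_b}+v(\rho)+(1-4L)\,w(\rho). \tag{1}$$

Here $w\,\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$ is the spin interaction of the $b$ quarks. The operator $h_\xi$ collects all terms that involve only $\xi$, including the entire interaction inside the antidiquark. The function $U$ is the remaining heavy–light potential, averaged over the directions of the three Jacobi vectors. It is the same for $L=0$ and $1$, since the average over $\hat{\mathbf r}$ and $\hat{\boldsymbol\lambda}$ is already independent of $\hat{\boldsymbol\rho}$.

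We take the potentials to be local, at most Coulomb singular and confining overall. Then $h_0,h_1$ have positive ground states with energies $E_S,E_P$, and $D_0,D_1$ have positive normalized ground states $u_0,u_1$ with energies $e_0,e_1$. We use two further properties.

**(Q1)** $U(\rho,\xi)$ is nondecreasing in $\rho$.

**(Q2)** $w\ge0$, and $2/(m_b\rho^2)-4w(\rho)$ is strictly decreasing.

Property (Q1) holds whenever the heavy–light pair potential has a nonnegative Laplacian, because the spherical mean of such a function increases with the radius. This covers Coulomb attraction with linear or quadratic confinement.

In the model of Ref. [4] the confinement is $-a_c\boldsymbol\lambda^c_i\cdot\boldsymbol\lambda^c_j\,r_{ij}^2$. The $bb$ pair contributes $\frac83a_c\rho^2$, and the four heavy–light pairs contribute $\frac43a_c(\rho^2+r^2+4\lambda^2)$. Hence

$$v=-\frac{\alpha}{\rho}+4a_c\rho^2,\qquad w=\frac{\alpha}{6m_b^2r_0^2}\,\frac{e^{-\rho/r_0}}{\rho},$$

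and $U$ is the averaged heavy–light Coulomb attraction, which obeys (Q1). The parameters are $m_b=4936$ MeV, $a_c=40.78$ MeV fm$^{-2}$, $r_0=(35.06/2468)$ fm and

$$\alpha=\frac23\,\frac{4.55}{\ln(2468^2/9.17^2)}=0.27106 .$$

Measuring lengths in units of $2/(m_b\alpha)=0.29496$ fm and energies in units of $m_b\alpha^2/4=90.67$ MeV, we have

$$D_L=K_L-\frac2\rho+g\rho^2+(1-4L)\,2.640\,\frac{e^{-\mu\rho}}{\rho},\qquad g=0.1565,\quad\mu=20.76. \tag{2}$$

With $y=\mu\rho$, the derivative of $2/\rho^2-4w$ is $-\rho^{-3}[4-0.509\,y(1+y)e^{-y}]$. It is negative because $y(1+y)e^{-y}<1$, so (Q2) holds.

### B. Coupled-channel Hamiltonian

In the Born–Oppenheimer description the isoscalar light cloud has spin 0 or 1. It generates potentials $V_0(\rho)$ and $V_1(\rho)$ that do not depend on the heavy flavor. The meson spin splitting $\Delta_Q$ couples the corresponding components $(f_0,f_1)$.

We use Eqs. (14) and (20) of Ref. [9], in the basis where the potential is diagonal. The Hamiltonians of $T_{bb}^-$ with $0(1^-)$ and $T_{cc}^+$ with $0(1^+)$ are

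$$H_{bb}=\frac{K_1}{M_b}+\begin{pmatrix}V_0&0\\0&V_1\end{pmatrix}+\frac{\Delta_b}{2}\begin{pmatrix}3&\sqrt3\\ \sqrt3&1\end{pmatrix}, \tag{3}$$

$$H_{cc}=\frac{K_0}{M_c}+\begin{pmatrix}V_0&0\\0&V_1\end{pmatrix}+\frac{\Delta_c}{2}\begin{pmatrix}1&1\\1&1\end{pmatrix}. \tag{4}$$

Energies are measured from $\bar B\bar B$ and $DD^*$, respectively. As in Ref. [10], the masses are the spin-averaged meson masses $M_b=5313$ MeV and $M_c=1973$ MeV. The splittings are $\Delta_b=45.2$ MeV and $\Delta_c=141.3$ MeV [11]. The binding energies are

$$\varepsilon_P=-\inf\operatorname{spec}H_{bb}\ge0,\qquad \varepsilon_{cc}=-\inf\operatorname{spec}H_{cc}\ge0 .$$

The observed $T_{cc}^+$ lies 1.07 MeV below the isospin-averaged threshold. The isospin mass differences have zero expectation value in an isoscalar state, so they can only lower the level. The experimental input is therefore $\varepsilon_{cc}\le1.1$ MeV.

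We assume no functional form for the potentials, only the following.

**(A)** $V_0$ is a concave function of $\rho^2$, tends to zero at infinity, and is at most Coulomb singular at the origin.

**(B)** $-C_-\le\rho^2V_1(\rho)\le C_+$, where $C_\pm\ge0$ and $C_++\frac53C_-\le15$ MeV fm$^2$.

Concavity in $\rho^2$ means that $V_0'/\rho$ is nonincreasing. Condition (A) implies $V_0\le0$, but it restricts neither the depth nor the range. It holds for any combination of attractive Coulomb, linear and quadratic terms and a constant, cut off at threshold. It also holds for the parametrization of $V_0$ in Ref. [10].

The lattice fits used in Ref. [9] are

$$V_0=-\frac{0.34}{\rho}\,e^{-(\rho/0.45\,\mathrm{fm})^2},\qquad V_1=\frac{0.10}{\rho}\,e^{-(\rho/0.28\,\mathrm{fm})^2}. \tag{5}$$

They satisfy (B) with $C_-=0$ and $C_+=2.4$ MeV fm$^2$. With $y=(\rho/0.45\,\mathrm{fm})^2$,

$$\frac{d\ln(\rho^{3/2}V_0')}{d\ln\rho}=-\frac12+\frac{2y(1-2y)}{1+2y}\le-\frac14, \tag{6}$$

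so they also satisfy (A).

## III. Wave functions

The first lemma orders the two diquark wave functions.

**Lemma 1.** *Under (Q2), $u_1'/u_1\ge u_0'/u_0$ for all $\rho>0$.*

*Proof.* The Wronskian $W=u_1'u_0-u_1u_0'$ vanishes at $0$ and at $\infty$. The radial equations give

$$W'=m_b\left[\frac{2}{m_b\rho^2}-4w-(e_1-e_0)\right]u_0u_1 .$$

The bracket is strictly decreasing and $\int_0^\infty W'\,d\rho=0$. Thus $W'$ is first positive and then negative, and $W\ge0$. ∎

The second lemma turns one $P$-wave function into a family of $S$-wave trial functions. It combines two known devices. A $P$ wave in three dimensions is equivalent to an $S$ wave in five (see, e.g., Ref. [12]). Freezing some coordinates of a wave function gives a trial function for the others, as in the Hall–Post inequalities [13].

Let $f$ be a reduced $P$-wave function of finite kinetic energy, and let $\sigma>0$. For $\mathbf R\in\mathbb R^5$, $\boldsymbol\rho\in\mathbb R^3$ and $\mathbf z\in\mathbb R^2$, define

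$$\phi_f(\mathbf R)=\sqrt{\frac{3}{8\pi^2}}\,\frac{f(R)}{R^2},\qquad f^{\mathbf z}(\boldsymbol\rho)=\sigma^{-3/2}\phi_f(\boldsymbol\rho/\sigma,\mathbf z).$$

Each $f^{\mathbf z}$ is an $S$-wave function on $\mathbb R^3$ and depends linearly on $f$.

**Lemma 2.** *For any central potential $V$,*

$$\int d^2z\,\|f^{\mathbf z}\|^2=\|f\|^2,\qquad \int d^2z\,\|\nabla f^{\mathbf z}\|^2=\frac{3}{5\sigma^2}\langle f,K_1f\rangle, \tag{7}$$

$$\int d^2z\,\langle f^{\mathbf z},Vf^{\mathbf z}\rangle=\langle f,\overline Vf\rangle,\qquad \overline V(\rho)=3\int_0^1t^2\,V(\sigma t\rho)\,dt . \tag{8}$$

*If $\sigma^2=5/3$ and $V$ is concave in $\rho^2$, then $\overline V\le V$.*

*Proof.* The unit sphere in $\mathbb R^5$ has area $8\pi^2/3$, which gives the first identity. An integration by parts gives

$$\int d^5R\,|\nabla\phi_f|^2=\int_0^\infty\Big|f'-\frac{2f}{R}\Big|^2dR=\langle f,K_1f\rangle .$$

By isotropy, three of the five directions carry $3/5$ of this integral. The dilation supplies the factor $\sigma^{-2}$.

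Let $t=\cos\theta$ be the length of the projection of a unit vector of $\mathbb R^5$ onto $\mathbb R^3$. The surface measure is proportional to $\cos^2\theta\sin\theta\,d\theta$, so $t$ has density $3t^2$ on $[0,1]$. This proves Eq. (8). For $\sigma^2=5/3$ the mean of $(\sigma t\rho)^2$ equals $\rho^2$, and Jensen's inequality gives $\overline V\le V$. ∎

For a single channel, let $\mathcal E_L(M)$ be the lowest energy of $K_L/M+V$ with $V$ concave in $\rho^2$. Lemma 2 and the variational principle give

$$\mathcal E_1(M)\ge\mathcal E_0\!\left(\tfrac{9}{25}M\right). \tag{9}$$

The oscillator $V=k\rho^2$ has $\mathcal E_L=(2L+3)\sqrt{k/M}$ and gives equality. The physical ratio $M_b/M_c=2.693$ lies just below $25/9=2.778$. This is why $T_{cc}^+$ constrains the $P$-wave $T_{bb}^-$.

## IV. Results and analysis

### A. $P$-wave state and the ground state $T_{bb}^-$

Light quarks are known to induce an additional force between the heavy quarks [14]. The lower bound below shows that this force can only increase the $\rho$-mode excitation energy, whatever the correlations between $\rho$ and $\xi$. The upper bound is the dipole sum-rule estimate familiar from quarkonium [15], combined with a flip of the diquark spin.

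**Theorem 1.** *Under (Q1) and (Q2), for every $h_\xi$,*

$$e_1-e_0\;\le\;E_P-E_S\;\le\;\frac{3}{m_b\langle\rho^2\rangle_S}, \tag{10}$$

*where $\langle\rho^2\rangle_S$ is evaluated in the ground state of $h_0$.*

Both bounds are equalities for purely harmonic forces.

*Proof of the upper bound.* Let $\psi$ be the normalized ground state of $h_0$. The eigenvalue equation gives $\langle\rho\psi,(h_0-E_S)\rho\psi\rangle=1/m_b$. Since $w\ge0$, we have $h_1\le h_0+2/(m_b\rho^2)$. Hence $\langle\rho\psi,(h_1-E_S)\rho\psi\rangle\le3/m_b$. Dividing by $\|\rho\psi\|^2=\langle\rho^2\rangle_S$ gives the claim.

*Proof of the lower bound.* The operator

$$u_L^{-1}(e_L-D_L)\,u_L=\frac1{m_b}\left(\partial_\rho^2+2\frac{u_L'}{u_L}\partial_\rho\right)$$

generates the diffusion

$$d\rho^{(L)}_t=\frac{2}{m_b}\,\frac{u_L'}{u_L}\big(\rho_t^{(L)}\big)\,dt+\sqrt{\frac2{m_b}}\;d\beta_t ,$$

where $\beta_t$ is a Brownian motion. Its stationary density is $u_L^2$. It never reaches the origin, where it behaves as a Bessel process of dimension $2L+3\ge3$.

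By Lemma 1 the ratio $u_1^2/u_0^2$ is nondecreasing. We can therefore draw the initial values from the two stationary densities in such a way that $\rho_0^{(1)}\ge\rho_0^{(0)}$. We drive both processes with the same $\beta_t$. Their drifts are locally Lipschitz and, again by Lemma 1, ordered. One-dimensional diffusions with the same noise, ordered drifts and ordered initial values remain ordered [16]. Thus

$$\rho_t^{(1)}\ge\rho_t^{(0)}\quad\text{for all }t\ge0. \tag{11}$$

Fix a positive normalized function $\chi(\xi)$. The Feynman–Kac formula [17] gives

$$Z_L(T)\equiv\big\langle u_L\chi,\,e^{-T(h_L-e_L)}u_L\chi\big\rangle=\mathbb E\int d\nu[\xi]\,\exp\Big[-\int_0^TU\big(\rho_t^{(L)},\xi_t\big)\,dt\Big].$$

Here $\nu$ is the positive path measure representing $\langle\chi,e^{-Th_\xi}\chi\rangle$, and it does not depend on $L$. Property (Q1) and Eq. (11) imply $Z_1(T)\le Z_0(T)$.

The ground state of $h_1$ is positive, so its overlap $c$ with $u_1\chi$ is nonzero. The spectral theorem gives

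$$c^2e^{-T(E_P-e_1)}\le Z_1(T)\le Z_0(T)\le e^{-T(E_S-e_0)} .$$

Letting $T\to\infty$ yields $E_P-e_1\ge E_S-e_0$. ∎

We now evaluate Eq. (10) for the model of Ref. [4], in the units of Eq. (2). The trial function $\rho e^{-\zeta\rho}$ with $\zeta=1.2$ gives

$$e_0\le\zeta^2-2\zeta+\frac{3g}{\zeta^2}+\frac{10.56\,\zeta^3}{(\mu+2\zeta)^2}<-0.599 .$$

For $e_1$ we use $3w\le7.92/(e\mu\rho^2)<0.141/\rho^2$. Since $2-0.141>\ell(\ell+1)$ for $\ell=0.95$,

$$D_1\ge\Big(0.45K_\ell-\frac2\rho\Big)+\Big(0.55K_\ell+g\rho^2\Big).$$

The two terms are a Coulomb and an oscillator Hamiltonian. Adding their lowest eigenvalues gives

$$e_1\ge-\frac{1}{0.45(\ell+1)^2}+(2\ell+3)\sqrt{0.55\,g}>0.853 .$$

Therefore $e_1-e_0>1.452\times90.67\ \mathrm{MeV}>131$ MeV. For the upper bound we use the reported radius $\langle\rho^2\rangle_S^{1/2}=0.39$ fm [4], lowered to 0.385 fm to allow for rounding. The result is

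$$131\ \mathrm{MeV}<E_P-E_S<160\ \mathrm{MeV}. \tag{12}$$

The tables of Ref. [4] give about 150 MeV, inside this interval.

In that model $E_S$ lies 215 MeV below $\bar B\bar B^*$, and the tabulated $B^*$–$B$ splitting is 50 MeV. Since $215>50+160$, the upper bound establishes the $P$-wave bound state from the ground-state data alone.

The lower bound gives a necessary condition. Let $\varepsilon_{bb}$ be the binding energy of the $0(1^+)$ ground state relative to $\bar B\bar B^*$, computed in the diquark basis or in any larger one. Then $E_S\ge m_B+m_{B^*}-\varepsilon_{bb}$, and we obtain the following statement.

**Corollary.** *Replace the interaction between the light antiquarks in the model of Ref. [4] by any other local central interaction. In the diquark basis,*

$$E_P-2m_B>131\ \mathrm{MeV}+\Delta_b-\varepsilon_{bb}. \tag{13}$$

With the measured $\Delta_b$, a bound $P$-wave level requires $\varepsilon_{bb}>176$ MeV. This exceeds the lattice value $76\pm23$ MeV [3] by more than four standard deviations. If the antidiquark forces are adjusted to give $\varepsilon_{bb}=76$ MeV, the $P$-wave level lies at least 100 MeV above $\bar B\bar B$. No choice of these forces can bind the level and also reproduce the lattice ground state.

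### B. $P$-wave state and the state $T_{cc}^+$

The diquark basis does not contain the two-meson continuum. We now use Eqs. (3) and (4), which do.

**Theorem 2.** *For all potentials satisfying (A) and (B),*

$$\varepsilon_P\le1.011\,\varepsilon_{cc}. \tag{14}$$

*The constant cannot be replaced by any number below 1.*

*Proof.* Put $X=K_1/M_b$, where $1/M_b=7.329$ MeV fm$^2$. Define

$$A_b=\tfrac32\Delta_b=67.8\ \mathrm{MeV},\qquad A_c=\tfrac12\Delta_c=70.65\ \mathrm{MeV},\qquad \gamma=\frac{9M_b}{25M_c}<0.9695,$$

$$\eta_-=1-\tfrac49M_bC_-,\qquad \eta_+=\gamma+\tfrac45M_bC_+ .$$

Condition (B) gives

$$\eta_+<2.61,\qquad 3\eta_--\eta_+=3-\gamma-\tfrac45M_b\big(C_++\tfrac53C_-\big)>0.39 . \tag{15}$$

We use Hardy's inequality $\rho^{-2}\le\frac49K_1$ and the parallel sum

$$a:b\equiv\frac{ab}{a+b}=\min_\tau\big[a|1+\tau|^2+b|\tau|^2\big],$$

which increases with both arguments.

*Step 1: the bottom sector.* Hardy's inequality gives $X+V_1\ge\eta_-X$. For $E\ge0$ and $f=(f_0,f_1)$,

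$$\langle f,(H_{bb}+E)f\rangle\ge\langle f_0,(X+E+V_0)f_0\rangle+\langle f_1,(\eta_-X+E)f_1\rangle+A_b\big\|f_0+f_1/\sqrt3\big\|^2 .$$

We minimize over $f_1$ in the spectral representation of $X$ and obtain

$$\langle f,(H_{bb}+E)f\rangle\ge\langle f_0,[F_b(X,E)+V_0]f_0\rangle, \tag{16}$$

where

$$F_b(x,E)=x+E+\big[A_b:(3\eta_-x+3E)\big].$$

*Step 2: the charm sector.* Let $E\ge\varepsilon_{cc}$, so that $H_{cc}+E\ge0$. We apply this inequality to $(f_0^{\mathbf z},f_1^{\mathbf z})$ with $\sigma^2=5/3$ and integrate over $\mathbf z$. By Lemma 2 the kinetic term becomes $\gamma X$, and $\overline V_0\le V_0$. Equation (8) and Hardy's inequality also give

$$\overline V_1\le\frac{9C_+}{5\rho^2}\le\tfrac45M_bC_+X .$$

Hence, for all $P$-wave functions $f_0$ and $f_1$,

$$0\le\langle f_0,(\gamma X+E+V_0)f_0\rangle+\langle f_1,(\eta_+X+E)f_1\rangle+A_c\|f_0+f_1\|^2 .$$

The choice $f_1=-A_c(A_c+\eta_+X+E)^{-1}f_0$ yields

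$$F_c(X,E)+V_0\ge0, \tag{17}$$

where

$$F_c(x,E)=\gamma x+E+\big[A_c:(\eta_+x+E)\big].$$

*Step 3: comparison.* For $y\ge0$,

$$(A_c:y)-(A_b:y)=\frac{(A_c-A_b)\,y^2}{(A_c+y)(A_b+y)}\le\kappa y,\qquad \kappa=\frac{A_c-A_b}{4A_b}<0.0106 .$$

Equation (15) gives $\gamma+\kappa\eta_+<1$ and $\eta_+<3\eta_-$. Therefore, for all $x\ge0$,

$$F_c(x,E)\le(\gamma+\kappa\eta_+)x+(1+\kappa)E+\big[A_b:(\eta_+x+E)\big]\le F_b\big(x,(1+\kappa)E\big).$$

Setting $E=\varepsilon_{cc}$ and using Eqs. (16) and (17), we find $H_{bb}+(1+\kappa)\varepsilon_{cc}\ge0$. This proves Eq. (14).

For the last assertion take $V_1=0$ and $V_0=\min(k\rho^2-\Lambda,0)$ with $k$ fixed and $\Lambda\to\infty$. Both binding energies equal $\Lambda+O(1)$, so their ratio tends to 1. ∎

With $\varepsilon_{cc}\le1.1$ MeV, Theorem 2 gives $\varepsilon_P<1.2$ MeV. Conversely, a $P$-wave state bound by 18 MeV requires $T_{cc}^+$ to be bound by at least 17.8 MeV.

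### C. Absence of a bound $P$-wave state

Excluding a very shallow state requires a condition on the tail of $V_0$, since an arbitrarily weak Coulomb tail binds every partial wave. A weak condition is enough.

**Theorem 3.** *Suppose that (A) holds, that $-1.6\le\rho^2V_1\le7.5$ in units of* MeV fm$^2$, *and that*

$$\mathcal M\equiv\int_0^\infty\rho^4|V_0|\,d\rho\le300\ \mathrm{MeV\,fm^5}.$$

*If $\varepsilon_{cc}\le1.1$ MeV, then $H_{bb}$ has no bound state below or at the $\bar B\bar B$ threshold.*

The lattice fit in Eq. (5) has $\mathcal M=1.4$ MeV fm$^5$, about two hundred times below the limit.

*Proof.* We measure energies in MeV and lengths in fm. The hypothesis on $V_1$ implies (B), with $\eta_-\ge0.9$ and $\eta_+\le1.8$. Using also $A_b\ge67.5$, $A_c\le72$ and $\gamma\le0.97$, we obtain

$$F_b(x,0)\ge x+\frac{67.5\,x}{x+25}=\frac{x(x+92.5)}{x+25}\equiv\Phi_b(x),$$

$$F_c(x,1.1)\le0.97x+1.1+\frac{72x+44}{x+40}=\frac{Q(x)}{x+40}\equiv\Phi_c(x),$$

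where $Q(x)=0.97x^2+111.9x+88$.

Equation (17) now gives $|V_0|\le\Phi_c(X)$. Equivalently, $|V_0|^{1/2}\Phi_c(X)^{-1/2}$ has norm at most 1, and so does its adjoint. This is the Birman–Schwinger form of the inequality [17]. For $\varphi=|V_0|^{1/2}\psi$ with $\|\psi\|=1$, it reads

$$\langle\varphi,\Phi_c(X)^{-1}\varphi\rangle\le1. \tag{18}$$

Next consider

$$G(x)=\frac1{\Phi_b(x)}-\frac{0.985}{\Phi_c(x)}=\frac{N(x)}{x(x+92.5)\,Q(x)},$$

$$N(x)=2200-759x+5.6375x^2-0.015x^3 .$$

The quadratic $N'$ has negative discriminant, so $N$ is decreasing. Moreover $N(3)<0$, and $N$ is convex on $[0,3]$. Hence $N(x)\le2200\,(1-x/3)_+$ for all $x\ge0$, where the subscript denotes the positive part. Since $Q(x)\ge2\sqrt{88\times111.9\,x}\ge198.4\sqrt x$, it follows that

$$G(x)\le0.12\,x^{-3/2}\,(1-x/3)_+ . \tag{19}$$

The operator $K_1$ is diagonalized by the transform

$$\tilde\varphi(k)=\sqrt{\frac2\pi}\int_0^\infty k\rho\,j_1(k\rho)\,\varphi(\rho)\,d\rho .$$

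The bound $|j_1(y)|\le y/3$ and the Cauchy–Schwarz inequality give $|\tilde\varphi(k)|^2\le2k^4\mathcal M/(9\pi)$. We substitute $x=k^2/M_b$, with $M_b=0.13645$ in the present units, and find

$$\langle\varphi,G(X)\varphi\rangle\le\frac{2\mathcal M}{9\pi}\,\frac{M_b^{5/2}}{2}\int_0^30.12\Big(1-\frac x3\Big)dx=\frac{0.02}{\pi}M_b^{5/2}\mathcal M<0.014 .$$

Together with Eq. (18), this gives $\langle\varphi,\Phi_b(X)^{-1}\varphi\rangle\le0.999$. Taking adjoints again, we have $|V_0|\le0.999\,\Phi_b(X)$. Equation (16) at $E=0$ now gives

$$\langle f,H_{bb}f\rangle\ge0.001\,\langle f_0,\Phi_b(X)f_0\rangle ,$$

which is positive if $f_0\ne0$. If $f_0=0$ and $f_1\neq0$, then $\langle f,H_{bb}f\rangle\ge\eta_-\langle f_1,Xf_1\rangle>0$. ∎

The proofs also give the following extensions.

1. **Other negative-parity states.** The isoscalar sectors with odd $L$ and total spin 1 or 2 contain only $V_1$ [9]. They are unbound because $X+V_1\ge\eta_-X$. Sectors with $L\ge3$ obey $K_L\ge K_1$. Theorem 3 thus excludes every isoscalar negative-parity bound state of this model.

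2. **Tensor forces.** Both theorems remain valid if $V_1$ splits into $\Sigma$ and $\Pi$ potentials that each obey the stated bounds. The proofs use only $-C_-/\rho^2$ in the bottom sector and $C_+/\rho^2$ in the charm sector.

3. **Quark masses in place of meson masses.** Suppose $V_0$ is also concave in $-\rho^{-1/2}$, as Eq. (6) shows for the lattice form. Jensen's inequality then applies in Lemma 2 with $\sigma=36/25$. This gives $\gamma=M_b/(3.456\,M_c)$ and lowers the coefficient $4/5$ in $\eta_+$. Both bounds then hold whenever $M_b\le5313$ MeV and $M_b/M_c\le3.35$. This includes the quark masses of Ref. [4], whose ratio is 3.08.

4. **Flavor dependence.** If the spin-0 potential in the charm sector exceeds $V_0$ by at most $\delta\ge0$, Step 2 gives $F_c+\delta+V_0\ge0$. Equation (14) becomes $\varepsilon_P\le1.011\,\varepsilon_{cc}+\delta$.

### D. $P$-wave states $T_{bb}^-$ in other models

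Table I collects published four-body results. These Hamiltonians are not of the form of Eqs. (3) and (4), yet they follow the pattern proved above. The $P$-wave state appears only in the models that overbind both $S$-wave states.

**Table I.** Binding energies in MeV. The entry marked † comes from the closely related diquark calculation of Ref. [18].

| Calculation | $T_{bb}^-$, $0(1^+)$ | $T_{cc}^+$, $0(1^+)$ | $T_{bb}^-$, $0(1^-)$ |
|---|---|---|---|
| Lin, An and Deng [4] | 216 | about 60† | 18 |
| Chiral quark model [5] | 214 | 76 | 11 |
| Bhaduri potential [5] | 144 | 7 | none reported |
| Lattice [3] and experiment [2] | $76\pm23$ | $\le1.1$ | – |

Hoffmann and Wagner obtained a resonance rather than a bound state with the potentials of Eq. (5) [9]. Theorem 3 shows that the absence of a bound state does not depend on that fit. It persists when $V_0$ is deepened or widened within the stated class, as long as $T_{cc}^+$ is not overbound. Our inequalities do not determine the position of the resonance pole.

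Meson-exchange models with a strong pion tensor force [19, 20] are not covered by our hypotheses, and some restriction of this kind is necessary. The pion potential of Ref. [19], for example, binds the $0(1^-)$ state by 125.5 MeV and $T_{cc}^+$ by only 45.7 MeV.

The theorems concern the Hamiltonians of Sec. II rather than full QCD. Theorem 1 treats the heavy-quark motion exactly but is restricted to the diquark basis. Theorems 2 and 3 include the meson channels, but they omit nonadiabatic corrections and any $\rho$ dependence of the spin coupling. These effects need not be small for charm.

## V. Summary

We have obtained analytic criteria for the binding of the $P$-wave state $T_{bb}^-$. In the diquark basis, its excitation energy lies between the level spacing of a two-body diquark Hamiltonian and $3/(m_b\langle\rho^2\rangle_S)$. This confirms the bound state of Ref. [4] within that model. It also shows that, whatever the antidiquark forces, the state requires a ground-state binding above about 176 MeV, more than twice the lattice value of Ref. [3].

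In the coupled-channel Born–Oppenheimer model, $\varepsilon_P\le1.011\,\varepsilon_{cc}$ for all potentials satisfying (A) and (B), and the constant is optimal to 1.1%. The observed $T_{cc}^+$ then limits the binding to 1.2 MeV. Under the further bounds of Theorem 3 there is no isoscalar negative-parity bound state at all.

If a stable $0(1^-)$ state were found, it would point to dynamics outside these classes, such as a strong pion tensor force or large corrections to the heavy-quark limit.

## References

[1] J. P. Ader, J. M. Richard and P. Taxil, Phys. Rev. D **25**, 2370 (1982).

[2] R. Aaij *et al.* (LHCb), Nature Phys. **18**, 751 (2022); Nature Commun. **13**, 3351 (2022).

[3] J. Hoffmann and S. Meinel, arXiv:2603.12418.

[4] Z.-H. Lin, C.-S. An and C.-R. Deng, arXiv:2312.01173.

[5] J. Vijande, A. Valcarce and N. Barnea, Phys. Rev. D **79**, 074010 (2009), arXiv:0903.2949.

[6] Y. Kim, M. Oka and K. Suzuki, arXiv:2202.06520.

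[7] P. Bicudo, M. Cardoso, A. Peters, M. Pflaumer and M. Wagner, Phys. Rev. D **96**, 054510 (2017).

[8] P. Bicudo, J. Scheunert and M. Wagner, Phys. Rev. D **95**, 034502 (2017).

[9] J. Hoffmann and M. Wagner, arXiv:2412.06607.

[10] N. Brambilla, A. Mohapatra, T. Scirpa and A. Vairo, arXiv:2411.14306.

[11] S. Navas *et al.* (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).

[12] R. L. Hall and Q. D. Katatbeh, arXiv:math-ph/0208047.

[13] J.-M. Richard, Phys. Rep. **212**, 1 (1992), Chap. 9.

[14] J.-M. Richard, A. Valcarce and J. Vijande, arXiv:1803.06155.

[15] R. A. Bertlmann and A. Martin, Nucl. Phys. B **168**, 111 (1980).

[16] N. Ikeda and S. Watanabe, *Stochastic Differential Equations and Diffusion Processes* (North-Holland, 1981), Chap. VI, Sec. 1.

[17] B. Simon, *Functional Integration and Quantum Physics* (Academic Press, 1979).

[18] C.-R. Deng and S.-L. Zhu, arXiv:2204.11079.

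[19] S. Ohkoda, Y. Yamaguchi, S. Yasui, K. Sudoh and A. Hosaka, arXiv:1202.0760.

[20] M. Sakai and Y. Yamaguchi, arXiv:2312.08663.
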